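# Short proofs of the Matoušek–Wagner cofilling bounds, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoušek and Wagner proved lower bounds on the cofilling profiles $\varphi_2$ and $\varphi_3$ of the simplex. We give short, self-contained proofs of both. The bound on $\varphi_2$ follows, in a stronger form, by expanding two nonnegative products. The bound on $\varphi_3$ follows from a single count, in which each face is assigned to its first heavy subset. The same count gives $\varphi_d(\alpha)\ge\frac{d+1}{d}\alpha-O_d(\alpha^2)$ for every $d\ge2$, which confirms a prediction of Matoušek and Wagner.

## 1. Introduction

Let $V$ be a set of $n$ vertices. For a family $E\subseteq\binom Vd$, put $\|E\|=|E|/\binom nd$. The *coboundary* $\delta E$ consists of the $(d+1)$-sets that contain an odd number of members of $E$. Sums of families are symmetric differences, so $\delta$ is linear and $\delta\delta=0$.

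A family $E$ is *minimal* if no smaller family has the same coboundary. The *cofilling profile* is
$$
\varphi_d(\alpha)=\liminf_{n\to\infty}\ \min\Big\{\|\delta E\| : E\subseteq\tbinom Vd\text{ minimal},\ \|E\|\ge\alpha\Big\}.
$$
These functions govern Gromov's lower bounds for heavily covered points [4].

### Previous results

The basic bound $\varphi_d(\alpha)\ge\alpha$ is due to Linial and Meshulam [8], Meshulam and Wallach [10], and Gromov [4]. The main theorems of Matoušek and Wagner [9, Theorems 5 and 6] are
$$
\varphi_2(\alpha)\ge\tfrac34\big(1-\sqrt{1-4\alpha}\big)(1-4\alpha)\qquad(0\le\alpha\le\tfrac14),\tag{A}
$$
$$
\varphi_3(\alpha)\ge\tfrac43\alpha-O(\alpha^2)\qquad(\alpha\to0).\tag{B}
$$

Their proof of (A) solves an extremal problem for the sum of squared degrees, using three kinds of edge shifting. Král', Mach and Sereni [7] later proved
$$
\varphi_2(\alpha)\ge\tfrac34\alpha\big(3-\sqrt{1+8\alpha}\big)=\tfrac32\alpha-3\alpha^2+O(\alpha^3)\qquad(0\le\alpha\le\tfrac29)
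$$
by a flag algebra computation on the eleven four-vertex graphs. This is the best bound we know in that range.

The proof of (B) in [9], which is the only one we know, has four parts:

- minimality of links;
- an estimate for vertices of high degree;
- a separate estimate for vertices of low degree, which is specific to triples and classifies them by their number of heavy pairs;
- an argument merging the two estimates.

Matoušek and Wagner expected that $\varphi_d(\alpha)\ge\frac{d+1}d\alpha-o(\alpha)$ for every $d$. They remarked that such an extension of their proof seemed "highly technical and complicated".

### What is new

**Theorem 1.** *Let $d\ge2$ and $n\ge d+4$. Put $K=2^{d+1}d^3$ and $C_d=2d(d+1)K^{d-1}$. Every minimal $E\subseteq\binom Vd$ satisfies*
$$
\|\delta E\|\ge\frac{d+1}{d}\|E\|-C_d\|E\|^2 .
$$
*Consequently $\varphi_d(\alpha)\ge\frac{d+1}d\alpha-4C_d\alpha^2$.*

**Theorem 2.** *Let $(V,E)$ be a graph with all degrees at most $n/2$, and put $p=2|E|/n^2$. Then*
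$$
6|\delta E|/n^3\ge\tfrac32p-3p^2 .
$$
*Consequently $\varphi_2(\alpha)\ge\frac32\alpha-3\alpha^2$ for $0\le\alpha\le\frac14$, and (A) holds.*

The case $d=3$ of Theorem 1 is (B). To our knowledge the cases $d\ge4$ are new. The coefficient $\frac{d+1}d$ and the order of the error term are optimal, although we have not tried to optimize $C_d$.

Theorem 2 is stronger than (A), and it is asymptotically sharp under its degree hypothesis. As a bound on $\varphi_2$ it is slightly weaker than that of [7], which uses more of minimality. The two agree to second order.

Sections 2–4 contain the complete proofs and use no outside results. Section 5 treats sharpness and the geometric application.

**Sources of ideas.** The lemma in Section 2 is the standard averaging proof of the basic bound [4, 8, 10], applied to a subfamily. Heavy faces with a hierarchy of thresholds, and the descent from a face to a heavy subface, come from work on high-dimensional expanders by Kaufman, Kazhdan and Lubotzky [5], Evra and Kaufman [2], and First and Kaufman [3]; see also [6]. Those works treat general complexes and do not give the sharp constant for the simplex. The inclusion–exclusion formula in Section 4 is also the starting point of the proof of (A) in [9].

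## 2. Families with a common subset

**Lemma.** *Let $d\ge2$ and let $E\subseteq\binom Vd$ be minimal. Let $A\subseteq E$, and suppose that all members of $A$ contain a fixed set $S$ with $|S|\le d$. Then*
$$
|\delta A|\ge\frac{n-d}{d+1-|S|}\,|A| .
$$

*Proof.* For a family $B$ and a vertex $v$, write $B_v=\{e\setminus\{v\}:v\in e\in B\}$. Then
$$
(\delta A)_v=A+\delta(A_v).
$$
Indeed, a $d$-set containing $v$ belongs to neither side. For a $d$-set $g$ avoiding $v$, both sides record the parity of the number of members of $A$ inside $g\cup\{v\}$.

Hence the family $(E\setminus A)+(\delta A)_v=E+\delta(A_v)$ has the same coboundary as $E$. Minimality gives $|(\delta A)_v|\ge|A|$.

Sum this over the vertices $v\notin S$, of which there are at least $n-d$. Each member of $\delta A$ contains $S$, so it is counted exactly $d+1-|S|$ times. ∎

Taking $A=E$ and $S=\varnothing$ gives the basic bound
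$$
\|\delta E\|\ge\|E\|.\tag{1}
$$
Taking $|S|=1$ gains exactly the factor $\frac{d+1}d$ that we want, and a larger $S$ gains more. We will therefore partition $E$ into families with a common subset, in such a way that their coboundaries rarely overlap.

## 3. Proof of Theorem 1

Put $N=n-d$ and $m=N/K$. Let $\deg S$ be the number of members of $E$ containing $S$. Call a set $S$ with $1\le|S|\le d$ *heavy* if
$$
\deg S\ge m^{d-|S|}.
$$
Every member of $E$ is heavy. Since the vertex degrees sum to $d|E|$, the number $h$ of heavy singletons is at most $d|E|/m^{d-1}$.

List the heavy sets once and for all, in order of nondecreasing size. For any set $X$ containing a member of $E$, let its *root* $r(X)$ be the first set on the list that is contained in $X$. For $e\in E$, let $b(e)$ be the number of vertices $v\notin e$ with $r(e\cup\{v\})\ne r(e)$.

**Step 1: adding a vertex rarely changes the root.** We claim that
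$$
b(e)\le\begin{cases}h&\text{if }|r(e)|=1,\\[2pt] h+\dfrac{N}{2d^2}&\text{if }|r(e)|\ge2.\end{cases}\tag{2}
$$

If adding $v$ changes the root, then the new root is earlier on the list and contains $v$. It therefore equals $T\cup\{v\}$, where $T\subseteq e$ and $|T|<|r(e)|$.

The case $T=\varnothing$ accounts for at most $h$ vertices $v$, and it is the only case when $|r(e)|=1$. A nonempty $T$ is not heavy, because it is smaller than $r(e)$. Thus
$$
\sum_{v\notin T}\deg(T\cup\{v\})=(d-|T|)\deg T\le d\,m^{d-|T|},
$$
so $T\cup\{v\}$ is heavy for at most $dm$ vertices $v$. There are at most $2^d$ sets $T$, and $2^d dm=N/(2d^2)$. This proves (2).

**Step 2: coboundaries cancel only where a root changes.** Partition $E$ into the classes $E^S=\{e\in E:r(e)=S\}$, so that $\delta E=\sum_S\delta E^S$. We claim that
$$
|\delta E|\ge\sum_S|\delta E^S|-2\sum_{e\in E}b(e).\tag{3}
$$

Consider a $(d+1)$-set $f$ that lies in exactly $k$ of the families $\delta E^S$. If $k\le1$, it contributes $k$ to the left side and at most $k$ to the right side. If $k\ge2$, then $f$ contains $k$ members of $E$ with distinct roots, and at least $k-1$ of these roots differ from $r(f)$. So $f$ contributes at most $k-2(k-1)\le0$ to the right side. This proves (3).

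**Step 3: add up.** Apply the Lemma to each class $E^S$ in (3), and then use (2):
$$
|\delta E|\ \ge\ \sum_{e\in E}\left(\frac{N}{d+1-|r(e)|}-2b(e)\right)\ \ge\ \left(\frac Nd-2h\right)|E|.\tag{4}
$$
For the terms with $|r(e)|\ge2$ we used $\frac1{d-1}-\frac1{d^2}\ge\frac1d$.

It remains to normalize. Since $N\ge4$, we have $\binom nd=\binom{N+2}{2}\prod_{i=3}^d\frac{N+i}{i}\le N^d$. Hence
$$
h/N\le dK^{d-1}|E|/N^d\le dK^{d-1}\|E\|.
$$
Dividing (4) by $\binom n{d+1}=\frac N{d+1}\binom nd$ now gives $\|\delta E\|\ge\frac{d+1}d\|E\|-C_d\|E\|^2$.

The bound on $\varphi_d(\alpha)$ follows from this inequality when $\alpha\le\|E\|\le2\alpha$, and from (1) when $\|E\|>2\alpha$. ∎

## 4. Proof of Theorem 2

Let $A$ be the adjacency matrix, and put $x_v=\deg(v)/n\le\frac12$. Choose vertices $a,b,c$ independently and uniformly. Then $p=\mathbb E[A_{ab}]=\mathbb E[x_c]$. Put
$$
q=\mathbb E[A_{ab}x_a],\qquad w=\mathbb E[A_{ab}x_ax_b],\qquad t=\mathbb E[A_{ab}A_{bc}A_{ca}].
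$$
Expand two nonnegative products, using $x_c\le\frac12$ in the last term of the second:
$$
\begin{aligned}
0&\le\mathbb E\big[A_{ab}(1-2x_a)(1-2x_b)\big]=p-4q+4w,\\
0&\le\mathbb E\big[A_{ab}(1-A_{ac})(1-A_{bc})\,x_c\big]\le p^2-2w+\tfrac12t .
\end{aligned}
$$
The first line plus twice the second gives $4q\le p+2p^2+t$.

The sum $A_{ab}+A_{bc}+A_{ca}$ is odd exactly when $a,b,c$ are distinct and form a member of $\delta E$. The parity of three bits $X,Y,Z$ equals $X+Y+Z-2(XY+YZ+ZX)+4XYZ$. Therefore
$$
6|\delta E|/n^3=3p-6q+4t\ \ge\ \tfrac32p-3p^2+\tfrac52t,
$$
which proves the first assertion.

A minimal graph has all degrees at most $(n-1)/2$, since complementing the edges at one vertex preserves the coboundary. Also $p=\|E\|+O(1/n)$. The function $\frac32\alpha-3\alpha^2$ increases on $[0,\frac14]$ up to the value $\frac3{16}$, and minimal graphs with $\|E\|>\frac14$ have $\|\delta E\|>\frac14$ by (1). Hence $\varphi_2(\alpha)\ge\frac32\alpha-3\alpha^2$ on $[0,\frac14]$.

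Finally, put $s=\sqrt{1-4\alpha}\in[0,1]$. Both $1+s$ and $1+s^2$ are at least $2s$, so
$$
\tfrac32\alpha-3\alpha^2=\tfrac3{16}(1-s)(1+s)(1+s^2)\ge\tfrac34(1-s)s^2 .
$$
This is (A). ∎

## 5. Sharpness and the geometric application

Both examples below are from [9].

**Sharpness of Theorem 1.** Fix a small $\sigma>0$. Partition $V$ into $V_1,\dots,V_{d+1}$, where $|V_1|=\sigma n+O(1)$, the other parts have size $(1-\sigma)n/d+O(1)$, and $V_{d+1}$ is a largest part. Let $E$ consist of the transversals of $V_1,\dots,V_d$.

Then $\delta E$ consists of the transversals of all $d+1$ parts, so $|\delta E|=|V_{d+1}||E|$. Every $d$-set lies in at most $|V_{d+1}|$ of these transversals, so $E$ is minimal. As $n\to\infty$,
$$
\|E\|\to d!\,\sigma\Big(\frac{1-\sigma}d\Big)^{d-1}=\Theta_d(\sigma),\qquad
\frac{\|\delta E\|}{\|E\|}\to\frac{d+1}d(1-\sigma).
$$
Together with Theorem 1, this shows that for every $d\ge2$,
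$$
\varphi_d(\alpha)=\frac{d+1}d\,\alpha-\Theta_d(\alpha^2)\qquad(\alpha\to0).
$$

**Sharpness of Theorem 2.** Take a complete bipartite graph with parts of sizes $\lfloor\alpha n\rfloor$ and $\lfloor n/2\rfloor$, where $\alpha\le\frac12$, and leave the other vertices isolated. Its degrees are at most $n/2$, and $\|E\|\to\alpha$ while $\|\delta E\|\to\frac32\alpha-3\alpha^2$.

**Heavily covered points.** Let $c_3^{\rm top}$ be the largest constant such that, for every continuous map from the $(n-1)$-simplex to $\mathbb R^3$, some point lies in the images of at least $(c_3^{\rm top}-o(1))\binom n4$ tetrahedra. Gromov [4] (see [9, Proposition 4], and [1] for an exposition of the topology) proved
$$
c_3^{\rm top}\ge\varphi_3\big(\tfrac12\varphi_2(\tfrac13\varphi_1(\tfrac14))\big),\qquad\text{where }\varphi_1(\tfrac14)=\tfrac38 .
$$
With the basic bound this gives $\frac1{16}$, and (A) does not improve it. Matoušek and Wagner reached $0.06332$ by a separate analysis of structures called pagodas [9, Section 6].

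Theorem 2 gives $\varphi_2(\frac18)\ge\frac9{64}$. Gromov's inequality and (1) then give directly
$$
c_3^{\rm top}\ge\tfrac9{128}=0.0703125 .
$$
So the pagoda analysis is not needed for their numerical bound. The longer argument of [7], combined with pagodas, gives the better value $0.07480$.

## References

1. D. Dotterrer, T. Kaufman, U. Wagner, *On expansion and topological overlap*, arXiv:1506.04558.
2. S. Evra, T. Kaufman, *Bounded degree cosystolic expanders of every dimension*, arXiv:1510.00839.
3. U. A. First, T. Kaufman, *Cosystolic expansion of sheaves on posets with applications to good 2-query locally testable codes and lifted codes*, Proc. STOC 2024.
4. M. Gromov, *Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry*, Geom. Funct. Anal. 20 (2010), 416–526.
5. T. Kaufman, D. Kazhdan, A. Lubotzky, *Isoperimetric inequalities for Ramanujan complexes and topological expanders*, arXiv:1409.1397.
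6. T. Kaufman, D. Mass, *Improved small set expansion in high dimensional expanders*, arXiv:2512.10385.
7. D. Král', L. Mach, J.-S. Sereni, *A new lower bound based on Gromov's method of selecting heavily covered points*, Discrete Comput. Geom. 48 (2012), 487–498; arXiv:1108.0297.
8. N. Linial, R. Meshulam, *Homological connectivity of random 2-complexes*, Combinatorica 26 (2006), 475–487.
9. J. Matoušek, U. Wagner, *On Gromov's method of selecting heavily covered points*, Discrete Comput. Geom. 52 (2014), 1–33; arXiv:1102.3515. Numbering and quotations follow the arXiv version.
10. R. Meshulam, N. Wallach, *Homological connectivity of random k-dimensional complexes*, Random Structures Algorithms 34 (2009), 408–417.
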